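\documentclass[pra,aps,amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ham}{\hat H}
\newcommand{\C}{\mathcal{C}}

\newtheorem{definition}{Def}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Converse invariance theorems for Krylov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov spread complexity is unchanged by symmetries of the Hamiltonian and by unitaries that fix the initial state. We prove converses of these statements.
For a finite-dimensional Hamiltonian with nondegenerate gaps, two states populating at least three levels have the same complexity if and only if a symmetry relates them, and the populations follow from the complexity by an explicit formula.
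For almost every Hamiltonian and initial state, any other pair on the same Hilbert space with the same complexity is unitarily equivalent to it, up to $\Ham\to\pm\Ham+c$. The complexity alone then fixes both families of Lanczos coefficients.
With no bound on the dimension, the distribution on the Krylov chain determines the energy distribution up to shift and reflection, and its first three moments suffice under an explicit generic condition.
Two moments do not always suffice, contrary to a recent suggestion: we construct inequivalent five-level dynamics with the same complexity and the same Krylov variance.
Finally, we classify the chiral quantum walks on a cycle that have equal complexity.
\end{abstract}

\maketitle

\section{Introduction}

A measure of complexity compresses a quantum evolution into a single function of time, and its meaning depends on what is lost in the compression. Krylov complexity, introduced for operators in Ref.~\cite{Parker} and for states in Ref.~\cite{BCMW}, is the mean position of the system on the chain produced by the Lanczos algorithm. It is widely used in the study of chaos and operator growth \cite{review}, and it is closely tied to continuous-time quantum walks \cite{PS}.

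Several operations are known to leave it unchanged. They include time translations of the initial state \cite{AGR}, shifts of the energy and changes of basis \cite{SG,Fu}. Ferretti, Paris and Benedetti \cite{FPB} recently proved invariance under symmetries of the Hamiltonian, and under unitaries having the initial state as an eigenvector, such as the quasi-gauge transformations of chiral quantum walks \cite{Zimboras}. They traced both results to the preservation of the energy distribution, and asked whether there are further transformations with this property. All these results are sufficient conditions for two complexities to agree.

The closest result on necessary conditions is due to M\"uck \cite{Mueck}. When the diagonal Lanczos coefficients $a_n$ vanish, as they do for Hermitian operators, he recovered the off-diagonal coefficients $b_n$ recursively from the Taylor series of the complexity. For states, each order of the series brings two unknowns, and he concluded that no such recursion exists. He suggested that adding the second moment of the position on the chain should make one possible. The inverse problem has also been explored with machine learning \cite{RBasu}.

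Here we show that, in a given finite dimension, the complexity of a state generically loses nothing beyond the known invariances. For a fixed Hamiltonian with nondegenerate gaps, the symmetry theorem of Ref.~\cite{FPB} becomes an equivalence for every state populating at least three levels (Theorem~\ref{thm:sym}). For a generic dynamics, a converse holds even against arbitrary Hamiltonians on the same Hilbert space (Theorem~\ref{thm:gen}). We avoid the obstruction of Ref.~\cite{Mueck} by using the Fourier amplitudes of the complexity, which obey two sum rules. We then remove the bound on the dimension. The full distribution on the chain is a complete invariant, and generically so are its first three moments (Theorem~\ref{thm:mom}). The first two moments can fail (Theorem~\ref{thm:five}), which answers the suggestion of Ref.~\cite{Mueck} in the negative.

Section~\ref{sec:setup} fixes the notation. Sections~\ref{sec:sym} and \ref{sec:gen} contain the two converse theorems, and Sec.~\ref{sec:mom} treats higher moments. Chiral walks are considered in Sec.~\ref{sec:chiral}, and Sec.~\ref{sec:disc} collects conclusions and open problems.

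\section{Krylov reduction and spectral equivalence}\label{sec:setup}

A \emph{dynamics} is a pair $(\Ham,\ket{\psi_0})$ consisting of a Hamiltonian and a normalized state. Let $\mu$ be the energy distribution of $\ket{\psi_0}$, with moments $M_l=\bra{\psi_0}\Ham^l\ket{\psi_0}$. The Krylov vectors are $\ket{K_n}=P_n(\Ham)\ket{\psi_0}$, $0\le n<K$, where $P_n$ are the orthonormal polynomials of $\mu$ \cite{MY}. They satisfy
\begin{equation}
\Ham\ket{K_n}=b_{n+1}\ket{K_{n+1}}+a_n\ket{K_n}+b_n\ket{K_{n-1}},
\end{equation}
with $b_0=0$, with $b_n>0$ for $0<n<K$, and with $b_K=0$ if the Krylov dimension $K$ is finite. The first $l$ entries of the list $a_0,b_1,a_1,b_2,\dots$ and the moments $M_1,\dots,M_l$ determine each other. The Krylov distribution, the position operator and the complexity are
\begin{equation}
p(n,t)=|\bra{K_n}e^{-i\Ham t}\ket{\psi_0}|^2,\qquad
\hat K=\sum_n n\ket{K_n}\bra{K_n},\qquad
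\C(t)=\langle\hat K\rangle_t,
\end{equation}
where $\langle f(\hat K)\rangle_t=\sum_n f(n)p(n,t)$. The Krylov variance is $\langle\hat K^2\rangle_t-\C(t)^2$. Primes always refer to a second dynamics.

\begin{definition}[Spectral equivalence]
Two dynamics are \emph{spectrally equivalent} if $\mu'$ is the image of $\mu$ under a map $E\mapsto\pm E+c$.
\end{definition}

Such a map sends $a_n$ to $\pm a_n+c$ and preserves $b_n$. The shift multiplies the evolved state by a phase. The reflection reverses time, and $p(n,t)$ is even in $t$ because $\Ham$ is real in the Krylov basis. Spectrally equivalent dynamics therefore have the same $p(n,t)$, so spectral equivalence is the most that a converse theorem can give.

Until Sec.~\ref{sec:mom}, all Hilbert spaces are finite dimensional. Then $K$ is the number of distinct populated levels $E_0<\dots<E_{K-1}$, and
\begin{equation}
\ket{\psi_0}=\sum_{j=0}^{K-1}\sqrt{p_j}\,\ket{E_j},\qquad p_j>0,
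\end{equation}
where the representative $\ket{E_j}$ is the normalized projection of $\ket{\psi_0}$ on the eigenspace of $E_j$. We use the known two-energy kernel of the complexity \cite{Fu,BDM,EHJP},
\begin{equation}\label{eq:X}
\C(t)=\sum_{j,k}X_{jk}\,e^{i(E_j-E_k)t},\qquad
X_{jk}=\sqrt{p_jp_k}\,\bra{E_j}\hat K\ket{E_k}=p_jp_k\sum_{n=0}^{K-1}nP_n(E_j)P_n(E_k).
\end{equation}
Orthonormality of the polynomials gives
\begin{equation}\label{eq:eig}
\sum_kX_{jk}P_n(E_k)=n\,p_jP_n(E_j).
\end{equation}
The case $n=0$ says that the rows of $X$ sum to zero. With the \emph{amplitudes} $w_{jk}=-X_{jk}$, $j\ne k$, we obtain
\begin{equation}\label{eq:fourier}
\C(t)=2\sum_{j<k}w_{jk}\,\bigl[1-\cos\bigl((E_k-E_j)t\bigr)\bigr].
\end{equation}

\section{Converse of $\Ham$-symmetry invariance}\label{sec:sym}

The amplitudes depend on the populations through the whole Lanczos algorithm. Nevertheless, its first two steps are enough to invert this dependence. Define
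\begin{equation}
s_j=\sum_{k\ne j}w_{jk}(E_j-E_k),\qquad r_j=\sum_{k\ne j}w_{jk}(E_j-E_k)^2 .
\end{equation}

\begin{lemma}[Sum rules and reconstruction]\label{lem:sum}
Let $K\ge2$, $x_j=E_j-a_0$ and $\gamma=a_1-a_0$. Then
\begin{equation}\label{eq:sum}
s_j=p_jx_j,\qquad r_j=p_j\,(2b_1^2+\gamma x_j),
\end{equation}
and consequently
\begin{equation}\label{eq:rec}
p_j=\frac{r_j-\gamma s_j}{\sum_kr_k}.
\end{equation}
If $K\ge3$, the linear system
\begin{equation}\label{eq:lin}
E_jr_j=c_1r_j+c_2s_j+c_3E_js_j,\qquad j=0,\dots,K-1,
\end{equation}
has exactly one solution, and $c_3=\gamma$. Thus, for $K\ge3$, the levels and the amplitudes determine the populations.
\end{lemma}

\begin{proof}
Since the rows of $X$ sum to zero, Eq.~\eqref{eq:eig} reads
\begin{equation}\label{eq:lap}
\sum_{k\ne j}w_{jk}\,[P_n(E_j)-P_n(E_k)]=n\,p_jP_n(E_j).
\end{equation}
In the variable $x=E-a_0$ we have $P_1\propto x$ and $P_2\propto x^2-\gamma x-b_1^2$. The case $n=1$ is the first sum rule. The case $n=2$ then gives
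\begin{equation}
\sum_{k\ne j}w_{jk}(x_j^2-x_k^2)=p_j\,(2x_j^2-\gamma x_j-2b_1^2).
\end{equation}
This also holds for $K=2$, where $x^2-\gamma x-b_1^2$ vanishes on both levels and so satisfies Eq.~\eqref{eq:lap} trivially. The second sum rule follows from $(x_j-x_k)^2=2x_j(x_j-x_k)-(x_j^2-x_k^2)$. As $\sum_jp_jx_j=0$, we have $\sum_jr_j=2b_1^2$, which proves Eq.~\eqref{eq:rec}.

The sum rules imply $x_jr_j=(2b_1^2+\gamma x_j)s_j$. This is Eq.~\eqref{eq:lin} with $(c_1,c_2,c_3)=(a_0,\,2b_1^2-\gamma a_0,\,\gamma)$. After division by $p_j$, the three columns of the system are the values at $x_j$ of the polynomials
\begin{equation}
2b_1^2+\gamma x,\qquad x,\qquad x(x+a_0).
\end{equation}
Since $b_1>0$, these form a basis of the polynomials of degree at most two. No nonzero such polynomial vanishes at three points, so the columns are linearly independent for $K\ge3$.
\end{proof}

We say that $\Ham$ has \emph{nondegenerate gaps} if different pairs of distinct eigenvalues are at different distances. The eigenvalues themselves may have any multiplicity.

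\begin{theorem}[Converse of symmetry invariance]\label{thm:sym}
Let $\Ham$ have nondegenerate gaps, and let $\ket{\psi_0}$ populate at least three levels. A state $\ket{\psi_0'}$ evolving under $\Ham$ has the same complexity as $\ket{\psi_0}$ at all times if and only if
\begin{equation}
\ket{\psi_0'}=\hat U\ket{\psi_0}\quad\text{for a unitary $\hat U$ with }[\hat U,\Ham]=0 .
\end{equation}
\end{theorem}

\begin{proof}
A symmetry preserves $\mu$, so the condition is sufficient; this is Theorem~1 of Ref.~\cite{FPB}.

Conversely, suppose that the complexities agree. They are not identically zero, since $\C(t)=b_1^2t^2+O(t^4)$, and hence $K'\ge2$. Extend $w$ and $w'$ by zero to all pairs of distinct eigenvalues of $\Ham$. The frequencies in Eq.~\eqref{eq:fourier} are all different, so $w=w'$. By Eq.~\eqref{eq:rec}, a level is populated exactly when its row of amplitudes is nonzero. The two states therefore populate the same levels, and Lemma~\ref{lem:sum} gives $p_j=p_j'$.

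The projections of the two states on each eigenspace of $\Ham$ thus have equal norms. In each eigenspace, choose a unitary mapping the first projection to the second, and let $\hat U$ be the direct sum of these unitaries.
\end{proof}

Three levels are needed. For $K=2$ one has $w_{01}=p_0p_1$, and exchanging the two populations preserves the complexity.

Under the hypotheses of the theorem, a unitary $\hat V$ preserves the complexity of $\ket{\psi_0}$ if and only if
\begin{equation}\label{eq:fact}
\hat V=\hat U\hat\Lambda,\qquad[\hat U,\Ham]=0,\qquad\hat\Lambda\ket{\psi_0}=\ket{\psi_0},
\end{equation}
as one sees by setting $\hat\Lambda=\hat U^\dagger\hat V$. The two factors belong to the two classes of Ref.~\cite{FPB}. The last step of the proof uses neither hypothesis, so Eq.~\eqref{eq:fact} always describes the unitaries that preserve the energy distribution. The content of Theorem~\ref{thm:sym} is that preserving $\C(t)$ already forces this form.

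\section{Converse for different Hamiltonians}\label{sec:gen}

We now allow the second dynamics to have its own Hamiltonian, so the levels must be recovered too. As in sparse phase retrieval \cite{Ranieri}, we first find them from the frequencies and then use the amplitudes. Conditions on sums of eigenvalues play a similar role in dynamical phase retrieval on graphs \cite{JM}.

\begin{definition}[Generic dynamics]
A dynamics is \emph{generic} if
\begin{itemize}
\item[(G1)] the sums $E_i+E_j+E_k$, $i\le j\le k$, of populated levels are all different;
\item[(G2)] $w_{jk}\ne0$ for all $j\ne k$.
\end{itemize}
\end{definition}

\begin{lemma}[Genericity]\label{lem:gen}
For any fixed distinct levels, (G2) holds for almost all populations. For any fixed positive populations, (G1) and (G2) hold for almost all levels. In dimension $D$, almost every pair $(\Ham,\ket{\psi_0})$ is generic and has $K=D$.
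\end{lemma}

The last statement refers to Lebesgue measure on Hermitian matrices and the uniform measure on states.

\begin{proof}
Condition (G1) excludes finitely many hyperplanes. By Gram--Schmidt orthogonalization, $P_n(E_j)P_n(E_k)$ is a rational function of the levels and populations, regular as long as more than $n$ distinct levels are populated. It suffices to show that the rational function $w_{jk}$ is not identically zero in either setting.

Fix the levels and let $p_j,p_k\to1/2$. Up to signs, $\ket{K_0}$ and $\ket{K_1}$ tend to $(\ket{E_j}\pm\ket{E_k})/\sqrt2$. The other Krylov vectors become orthogonal to $\ket{E_j}$ and $\ket{E_k}$, and Eq.~\eqref{eq:X} gives $w_{jk}\to1/4$.

Now fix the populations. Completeness of the Krylov basis gives $\sum_{n=0}^{K-1}P_n(E_j)P_n(E_k)=0$, and therefore
\begin{equation}
w_{jk}=p_jp_k\sum_{n=0}^{K-2}(K-1-n)P_n(E_j)P_n(E_k).
\end{equation}
As $E_k\to E_j$ there remain $K-1$ distinct levels, so each term has a finite nonnegative limit. The limit of $w_{jk}$ is at least $(K-1)p_jp_k>0$.

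Finally, almost every Hermitian matrix has a simple spectrum satisfying (G1), and the populations of a uniformly random state are uniform on the simplex. The last claim follows from the first by Fubini's theorem.
\end{proof}

\begin{theorem}[Complexity determines a generic dynamics]\label{thm:gen}
Let $(\Ham,\ket{\psi_0})$ be generic, and let $(\Ham',\ket{\psi_0'})$ be any dynamics with $K'\le K$. Their complexities agree at all times if and only if they are spectrally equivalent. If both act on a Hilbert space of dimension $D=K$, this happens if and only if
\begin{equation}\label{eq:unit}
\Ham'=\pm\hat W^\dagger\Ham\hat W+c,\qquad\ket{\psi_0'}=\hat W^\dagger\ket{\psi_0},
\end{equation}
for some unitary $\hat W$ and some real $c$.
\end{theorem}

\begin{proof}
Sufficiency was shown in Sec.~\ref{sec:setup}. Assume that the complexities agree. By (G1) the gaps $E_k-E_j$, $j<k$, are all different, and by (G2) each occurs in Eq.~\eqref{eq:fourier}. The second dynamics must supply these $K(K-1)/2$ frequencies. Hence $K'=K$, and the two sets of gaps coincide. The case $K=1$ is trivial. For $K=2$, the equality $p_0p_1=p_0'p_1'$ fixes the populations up to an exchange, which is a reflection.

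Let $K\ge3$. Shift both spectra so that $E_0=E_0'=0$. The largest gaps agree, so $E_{K-1}=E_{K-1}'=\Omega$. Put $I=\{E_1,\dots,E_{K-2}\}$, and define $I'$ likewise. If $y\in I'$, both $y$ and $\Omega-y$ are gaps, say $y=E_j-E_i$ and $\Omega-y=E_l-E_k$. Then
\begin{equation}
E_j+E_l+E_0=E_i+E_k+E_{K-1}.
\end{equation}
By (G1), $i=0$ or $k=0$. Thus $y\in I$ or $y\in\Omega-I$.

Suppose that $I'$ contains two different points $E_j$ and $\Omega-E_l$, with $E_j,E_l\in I$. Their difference is again of the form $E_k-E_i$, which gives
\begin{equation}
E_{K-1}+E_0+E_i=E_j+E_l+E_k .
\end{equation}
The left side contains both extreme levels and the right side at most one, contradicting (G1). Hence $I'=I$ or $I'=\Omega-I$. After a reflection, if necessary, the two dynamics have the same levels. Equation~\eqref{eq:fourier} gives $w=w'$, and Lemma~\ref{lem:sum} gives equal populations.

If $K=D$, the representatives of each dynamics form a basis of the Hilbert space. The unitary $\hat W$ that maps each primed representative to the corresponding unprimed one satisfies Eq.~\eqref{eq:unit}.
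\end{proof}

On a common Hilbert space of dimension $D=K$, the hypothesis $K'\le K$ is automatic, and nothing at all is assumed about the second dynamics. If the initial states coincide, $\hat W$ fixes that state. This is the converse of invariance under the second class of Ref.~\cite{FPB}, namely unitaries having the initial state as an eigenvector.

Bekir and Golomb \cite{BG} (see also Ref.~\cite{Ranieri}) showed that two finite subsets of the line with the same pairwise distances, none repeated, are congruent unless they have six points. Using their theorem to identify the levels, for $K\ne6$ one may replace genericity by the single requirement that $\C(t)$ contain $K(K-1)/2$ positive frequencies. The bound on $K'$ cannot be omitted for $K=2$, since a precessing spin coherent state of any spin has $\C(t)\propto\sin^2(\omega t/2)$ \cite{BCMW}.

\section{Higher Krylov moments}\label{sec:mom}

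We now allow infinite dimension and arbitrary spectra, including continuous ones. Of every dynamics in this section we assume only that
\begin{equation}\label{eq:analytic}
\|\Ham^l\ket{\psi_0}\|\le\kappa^l\,l!\qquad\text{for some $\kappa$ and all $l$},
\end{equation}
which holds for every bounded $\Ham$. Then $\mu$ is determined by its moments. Let $f$ be polynomially bounded. Since $\Ham^l\ket{\psi_0}$ is supported on the sites $0,\dots,l$, the expansion of $\langle f(\hat K)\rangle_t$ converges absolutely for $|t|<1/\kappa$. It reads
\begin{equation}\label{eq:taylor}
\langle f(\hat K)\rangle_t=\sum_{l\ge0}\frac{(-1)^lt^{2l}}{(2l)!}F_l,\qquad
F_l=\sum_{i=0}^{2l}(-1)^i\binom{2l}{i}\bra{\psi_0}\Ham^if(\hat K)\Ham^{2l-i}\ket{\psi_0}.
\end{equation}

\subsection{Complete sets of invariants}

We compare two chains at the first order where they can differ. For any quantity $Y$, write $\delta Y=Y'-Y$ and $\bar Y=(Y+Y')/2$. For a given $n$, set
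\begin{equation}
g(j)=f(j)-f(j-1),\qquad\sigma_j=(-1)^j\binom{2n}{j},\qquad A_j=\sum_{m=0}^{j-1}a_m,\qquad h=\prod_{m=1}^{n-1}b_m^2 .
\end{equation}

\begin{lemma}[First discrepancy]\label{lem:first}
Let $1\le n\le\min(K,K')$, and suppose that two dynamics have the same moments up to $M_{2n-2}$. Then $\delta F_l=0$ for $l<n$, and
\begin{gather}
\delta F_n=\sum_{j=1}^n\sigma_j\,g(j)\Bigl[\frac jn\,\delta M_{2n}-2\bar A_j\,\delta M_{2n-1}\Bigr],\label{eq:first}\\
\delta M_{2n-1}=h\,\delta a_{n-1},\qquad\delta M_{2n}=h\,\bigl[\delta(b_n^2)+2\bar A_n\,\delta a_{n-1}\bigr].\label{eq:dM}
\end{gather}
\end{lemma}

\begin{proof}
The two chains share $a_0,\dots,a_{n-2}$ and $b_1,\dots,b_{n-1}$. We use the standard expansion of moments in paths that start and end at site $0$ \cite{Flajolet}. A step between $m-1$ and $m$ has weight $b_m$, and a pause at $m$ has weight $a_m$.

Paths of length at most $2n-2$ contain only shared coefficients, so $\delta F_l=0$ for $l<n$. At length $2n-1$ there is one further path, which climbs to $n-1$, pauses and returns. It has weight $ha_{n-1}$, which gives $\delta M_{2n-1}$. At length $2n$, the paths that contain $b_n$ or $a_{n-1}$ are:
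\begin{itemize}
\item[(i)] the path that climbs to $n$ and returns, of weight $hb_n^2$;
\item[(ii)] the path that pauses twice at $n-1$, of weight $ha_{n-1}^2$;
\item[(iii)] for each $m\le n-2$, the two paths that pause once at $n-1$ and once at $m$, on the way up or down, each of weight $ha_{n-1}a_m$.
\end{itemize}
Their total weight is $hy$, where $y=b_n^2+a_{n-1}^2+2a_{n-1}A_{n-1}$. This gives $\delta M_{2n}$.

In $F_n$, the weight of a path visiting $m_0,\dots,m_{2n}$ is multiplied by $\sum_i\sigma_if(m_i)$. A constant $f$ contributes nothing. By linearity it is enough to take $f(m)=1$ for $m\ge j$ and $f(m)=0$ otherwise, with $1\le j\le n$. For path (i) the multiplier is
\begin{equation}
\sum_{i=j}^{2n-j}\sigma_i=-2\sum_{i=0}^{j-1}\sigma_i=2(-1)^j\binom{2n-1}{j-1}=\frac jn\,\sigma_j .
\end{equation}
It is the same for (ii) when $j<n$, and for (iii) when $j\le m$. In the remaining cases one endpoint of the range of $i$ is missing, so $\sigma_j$ must be subtracted. The listed paths therefore contribute
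\begin{equation}
h\sigma_j\Bigl[\frac jn\,y-2a_{n-1}A_j\Bigr]\quad(j<n),\qquad
h\sigma_n\bigl[y-a_{n-1}^2-2a_{n-1}A_{n-1}\bigr]\quad(j=n).
\end{equation}
Taking the difference between the two chains gives Eq.~\eqref{eq:first}.
\end{proof}

Let $g_n(j)=(n-j)[(2n-3)(n-j)-1]$. Appendix~\ref{app:binom} proves the identities
\begin{equation}\label{eq:binom}
\beta_n:=\sum_{j=1}^n\frac jn\,\sigma_j=2(-1)^n\binom{2n-2}{n-1}\ne0,\qquad
\sum_{j=1}^nj\,\sigma_j\,g_n(j)=0\quad(n\ge3).
\end{equation}
For $n\ge3$, define
\begin{equation}
L_n=\sum_{j=1}^{n-1}(-1)^j\binom{2n}{j}\,g_n(j)\,A_j .
\end{equation}
For example, $L_3=30(a_1-a_0)$. In general $L_n$ is a linear form in $a_0,\dots,a_{n-2}$, invariant under energy shifts by Eq.~\eqref{eq:binom}. The coefficient of $a_{n-2}$ is $(2n-4)\sigma_{n-1}\ne0$. Given the earlier coefficients, the condition $L_n\ne0$ thus excludes a single value of $a_{n-2}$.

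\begin{theorem}[Complete invariants in any dimension]\label{thm:mom}
Consider two dynamics of arbitrary Krylov dimensions, finite or infinite, satisfying Eq.~\eqref{eq:analytic}.
\begin{itemize}
\item[(a)] They have the same $p(n,t)$ for all $n$ and $t$ if and only if they are spectrally equivalent.
\item[(b)] Suppose that the first has $L_n\ne0$ for every integer $n$ with $3\le n\le K$. Then they have the same $\langle\hat K\rangle_t$, $\langle\hat K^2\rangle_t$ and $\langle\hat K^3\rangle_t$ near $t=0$ if and only if they are spectrally equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
Only necessity remains to be shown. Shift the energies so that $a_0=a_0'=0$. If the lists $a_0,b_1,a_1,b_2,\dots$ coincide, then $\mu=\mu'$. Otherwise, consider the first entry at which they differ, including the final entry $b_K=0$ of a finite chain.

This entry cannot be a coefficient $b_n$, because Lemma~\ref{lem:first} with $f(m)=m$ would give $\delta F_n=\beta_nh\,\delta(b_n^2)\ne0$. (For vanishing $a_m$, this is the step underlying the recursion of Ref.~\cite{Mueck}.) It is therefore some $a_{n-1}$ with $2\le n\le\min(K,K')$. Put $\lambda=\delta M_{2n}/(2n\,\delta M_{2n-1})$. For every $f$ whose expectation values agree, Eq.~\eqref{eq:first} gives
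\begin{equation}\label{eq:star}
\sum_{j=1}^n\sigma_j\,g(j)\,(\bar A_j-\lambda j)=0 .
\end{equation}

(a) Here $g$ is arbitrary, so $\bar A_j=\lambda j$ for all $j\le n$. From $A_1=0$ we get $\lambda=0$, and hence
\begin{equation}
a_0=\dots=a_{n-2}=0,\qquad a_{n-1}'=-a_{n-1}\ne0 .
\end{equation}
In particular, $n$ is fixed by the first chain alone: $a_{n-1}$ is its first nonzero diagonal coefficient. Now reflect the second chain. If it still differed from the first, the same argument, with the same $n$, would give $-a_{n-1}'=-a_{n-1}$. This is impossible, so the reflected chain equals the first.

(b) Here $g$ is any polynomial of degree at most two. If $n=2$, the values $g(1)$ and $g(2)$ are arbitrary, and $a_1'=-a_1$ as in (a). After reflecting the second chain, either the chains coincide or their first difference has $n\ge3$. For $n\ge3$, take $g=g_n$. The term with $\lambda$ vanishes by Eq.~\eqref{eq:binom}. Since $g_n(n)=0$ and $\bar A_j=A_j$ for $j<n$, Eq.~\eqref{eq:star} becomes $L_n=0$, contrary to the hypothesis.
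\end{proof}

Part (b) is constructive. Orders $t^2$ and $t^4$ give $b_1$, $b_2$ and $|a_1-a_0|$. For $n\ge3$, choose a cubic $f$ with $g=g_n$. Then $F_n$ equals $-2hL_na_{n-1}$ plus a function of the coefficients already found. This determines $a_{n-1}$, and the coefficient of $t^{2n}$ in $\C(t)$ then determines $b_n$.

\subsection{Complexity and variance are not enough}

With only two moments, eliminating $b_n^2$ at order $t^{2n}$ leaves a quadratic equation for $a_{n-1}$. One might hope that later orders select one of its roots. They need not.

\begin{theorem}[Failure of two moments]\label{thm:five}
A Hamiltonian with five equally spaced levels has two initial states with the same complexity and the same Krylov variance at all times, whose dynamics are not spectrally equivalent.
\end{theorem}

\begin{proof}
Let $\nu$ be the binomial distribution with weights $2^{-9}\binom9k$ at $x_k=2k-9$, $k=0,\dots,9$. For $\zeta=z+i\eta$ with $z,\eta>0$, put
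\begin{equation}
R(x)=(x-\zeta)(x-\zeta^*)=x^2-2zx+\rho,\qquad\rho=|\zeta|^2 .
\end{equation}
Let $\mu$ and $\mu'$ be the normalized restrictions of the positive measure $R\nu$ to even and to odd $k$. Each has five levels with spacing $4$. After a shift of one of them, they describe two states of the same Hamiltonian.

The ninth finite difference $\phi\mapsto\sum_k(-1)^k\binom9k\phi(x_k)$ annihilates polynomials of degree at most eight, but not $x^9$. It also annihilates $x^{10}$, by the symmetry $k\to9-k$. The two restrictions therefore have equal mass, the moments of $\mu$ and $\mu'$ agree up to $M_6$, and
\begin{equation}
\delta M_7\ne0,\qquad\delta M_8=-2z\,\delta M_7 .
\end{equation}
Lemma~\ref{lem:first} with $n=4$ gives $\delta F_0=\dots=\delta F_3=0$ and
\begin{equation}\label{eq:F4}
\delta F_4=-2\,\delta M_7\sum_{j=1}^4(-1)^j\binom8j\,g(j)\Bigl(\bar A_j+\frac{zj}4\Bigr).
\end{equation}
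Appendix~\ref{app:five} shows that $\zeta$ can be chosen so that this sum vanishes for every $g$ of degree at most one, while $a_1\ne a_0$. With this choice, $\delta\langle f(\hat K)\rangle_t=O(t^{10})$ for $f(m)=m$ and $f(m)=m^2$. But $\delta\langle f(\hat K)\rangle_t$ is a combination of $\cos4lt$, $l=0,\dots,4$, that is, a polynomial of degree at most four in $\sin^22t$. It must vanish identically.

The two chains have the same $a_0$ and different $a_3$, so no shift relates them. They have the same nonzero $a_1-a_0$, so no reflection relates them either.
\end{proof}

No procedure can therefore recover the Lanczos coefficients of every dynamics from the first two Krylov moments, even up to shift and reflection. The example also shows that the hypothesis on the gaps in Theorem~\ref{thm:sym} cannot be removed, even if its conclusion is weakened to spectral equivalence.

\section{Application to chiral quantum walks}\label{sec:chiral}

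We return to the walks studied in Ref.~\cite{FPB}, always started from a node. A quasi-gauge transformation is conjugation by a unitary that is diagonal in the basis of nodes.

\subsection{Cycle graphs}

On a cycle with $D\ge3$ nodes, let $\Ham=\sum_ve^{i\varphi_v}\ket{v+1}\bra v+\text{h.c.}$ Its quasi-gauge class is labeled by the flux $\Phi=\sum_v\varphi_v$ modulo $2\pi$. These walks need not be generic, but Lemma~\ref{lem:first} covers all of them.

\begin{corollary}[Converse of quasi-gauge invariance on cycles]
Two such walks on $D$ nodes have the same complexity at all times if and only if $\cos\Phi'=\cos\Phi$ for even $D$, or $|\cos\Phi'|=|\cos\Phi|$ for odd $D$. Equivalently, $\Ham'$ is quasi-gauge equivalent to one of $\pm\Ham$, $\pm\Ham^*$, where the star denotes complex conjugation.
\end{corollary}

\begin{proof}
The fluxes of $\Ham^*$ and $-\Ham$ are $-\Phi$ and $\Phi+D\pi$, so the two formulations agree. Quasi-gauge transformations and conjugation preserve the energy distribution of a node, and a change of sign reflects it. This proves sufficiency.

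For necessity, let $n=\lceil D/2\rceil$. Every level is populated and at most doubly degenerate, so $K,K'\ge n$. The moment $M_l$ is a sum over closed walks of length $l$, in which winding number $k$ carries the weight $e^{ik\Phi}$. For $l<D$ it is independent of $\Phi$, and it vanishes if $l$ is also odd. Lemma~\ref{lem:first} thus applies, with $a_0=\dots=a_{n-2}=0$. Take $f(m)=m$.

If $D=2n$, then $\delta M_{2n-1}=0$ and $\delta M_{2n}=2\,\delta(\cos\Phi)$, so $\delta F_n=2\beta_n\,\delta(\cos\Phi)$. If $D=2n-1$, then $ha_{n-1}=M_{2n-1}=2\cos\Phi$. No closed walk of length $D+1$ winds around the cycle, so $\delta M_{2n}=0$ and $\delta F_n=-4\sigma_n\,\delta(\cos^2\Phi)/h$. In both cases $\delta F_n=0$ gives the stated condition.
\end{proof}

For even $D$, the two real classes $\Phi=0$ and $\Phi=\pi$ thus have different complexities. Their identification in Ref.~\cite{FPB} holds for odd $D$ only.

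\subsection{General circulant Hamiltonians}

Let $\Ham=\sum_{r=1}^{\lfloor D/2\rfloor}(\alpha_rT^r+\alpha_r^*T^{-r})$, where $T$ is the cyclic translation and the $\alpha_r$ are arbitrary complex numbers. The eigenvalues depend real-linearly on the couplings and range over all real vectors with zero sum. When they are distinct, a node has populations $p_j=1/D$. Conditions (G1) and (G2) are invariant under shifts, so Lemma~\ref{lem:gen} shows that the walk is generic for almost all couplings. All these walks have the same long-time average $(D-1)/2$ \cite{FPB}. By Theorem~\ref{thm:gen}, the oscillations about that average determine the entire spectrum up to an overall sign.

\section{Discussion}\label{sec:disc}

We have shown that the known invariances of Krylov spread complexity are generically the only ones on a given finite-dimensional Hilbert space. The frequencies of $\C(t)$ fix the energy levels up to shift and reflection, and two sum rules turn its amplitudes into populations. Up to these two operations, the complexity then carries as much information as the complex return amplitude, the usual input for reconstructing a chain \cite{BMN}.

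Degenerate gaps can destroy this property. Five equally spaced levels already support inequivalent energy distributions that neither the complexity nor the Krylov variance can distinguish. The full Krylov distribution always distinguishes inequivalent dynamics, and three moments do so whenever the forms $L_n$ are nonzero.

Some questions remain open. We do not know whether the hypothesis $K'\le K$ in Theorem~\ref{thm:gen} can be dropped for almost every dynamics with $K\ge3$. Nor do we know whether a fixed finite number of Krylov moments is a complete invariant without exceptions. Finally, our results concern exact data, and we have not studied the stability of the reconstruction under noise.

\appendix

\section{Binomial sums}\label{app:binom}

With $i=j-1$, we have $(j/n)\sigma_j=-2(-1)^i\binom{2n-1}{i}$. The identity $\sum_{i=0}^m(-1)^i\binom Ni=(-1)^m\binom{N-1}{m}$ gives the value of $\beta_n$ in Eq.~\eqref{eq:binom}.

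For $n\ge3$, write $[Y]=\beta_n^{-1}\sum_{j=1}^n(j/n)\sigma_jY(j)$. The same identity, combined with $i\binom Ni=N\binom{N-1}{i-1}$, gives
\begin{equation}
[\,i\,]=\frac{2n-1}{2},\qquad[\,i(i-1)\,]=\frac{(n-1)(n-2)(2n-1)}{2n-3}.
\end{equation}
Let $k=n-j=n-1-i$. Since $k(k-1)=(n-1)(n-2)-2(n-2)i+i(i-1)$, we find
\begin{equation}
[\,k\,]=-\frac12,\qquad[\,k(k-1)\,]=\frac{n-2}{2n-3}.
\end{equation}
As $g_n=(2n-3)k(k-1)+2(n-2)k$, it follows that $[g_n]=0$. This is the second identity in Eq.~\eqref{eq:binom}.

\section{Parameters of the five-level example}\label{app:five}

\subsection{Reduction to two equations}

By Eq.~\eqref{eq:dM}, $a_3$ is an affine function of $M_7$ when the lower moments are fixed. For $j\le4$, the $\bar A_j$ are therefore the sums $A_j$ of the measure $(\mu+\mu')/2\propto R\nu$. We compute them by Christoffel's method \cite{Szego}.

The monic orthogonal polynomials of $\nu$ are the Krawtchouk polynomials, with $\pi_{j+1}=x\pi_j-B_j\pi_{j-1}$ and $B_j=j(10-j)$. Thus $(B_1,\dots,B_4)=(9,16,21,24)$, $\pi_2=x^2-9$ and $\pi_3=x^3-25x$. Define
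\begin{equation}
u_j=\frac{|\pi_j(\zeta)|^2}{B_1\cdots B_j}>0,\qquad
v_j=\frac{\pi_{j+1}(\zeta)\pi_j(\zeta^*)}{B_1\cdots B_j},\qquad
S_j=\sum_{i=0}^ju_i,\qquad
\tau_j=\frac1{S_j}\sum_{\substack{i\le j\\ i\text{ odd}}}u_i .
\end{equation}
The recurrence gives $v_0=\zeta$ and $v_j=\zeta u_j-v_{j-1}^*$. Hence
\begin{equation}\label{eq:v}
v_j=S_j\bigl[(-1)^jz(1-2\tau_j)+i\eta\bigr].
\end{equation}

Let $\tilde\pi_j=x^j-\bar A_jx^{j-1}+\dots$ be the monic orthogonal polynomial of $R\nu$. The product $R\tilde\pi_j$ is $\nu$-orthogonal to all polynomials of degree less than $j$. So $R\tilde\pi_j=(x+c)\pi_{j+1}+d\pi_j$ with real $c$ and $d$. The coefficient of $x^{j+1}$ gives $c=-2z-\bar A_j$. Setting $x=\zeta$ shows that $(\zeta+c)v_j$ is real, and Eq.~\eqref{eq:v} yields
\begin{equation}\label{eq:A}
\bar A_j=-z+(-1)^jz(1-2\tau_j).
\end{equation}
The sum in Eq.~\eqref{eq:F4} is therefore $z$ times
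\begin{equation}
(14-16\tau_1)g(1)+(14-56\tau_2)g(2)+(70-112\tau_3)g(3)+(70-140\tau_4)g(4).
\end{equation}
Taking $g(j)=4-j$ and $g(j)=3-j$, we see that it vanishes for all $g$ of degree at most one if and only if
\begin{align}
12\tau_1+28\tau_2+28\tau_3&=35,\label{eq:c1}\\
G:=35\tau_4-7-8\tau_1-14\tau_2&=0.\label{eq:c2}
\end{align}

Write $q=\tau_2$. The explicit values
\begin{equation}
u_0=1,\qquad u_1=\frac\rho9,\qquad u_2=\frac{(\rho+9)^2-36z^2}{144},\qquad u_3=\frac{\rho\,[(\rho+25)^2-100z^2]}{3024}
\end{equation}
give
\begin{equation}\label{eq:taus}
\tau_1=\frac{\rho}{9+\rho},\qquad36z^2=(9+\rho)(25+\rho)-\frac{16\rho}{q},\qquad
1-\tau_3=\frac{189(1-q)}{189+25\rho-q\rho(25+\rho)} .
\end{equation}
We also have $|v_3|^2=24u_3u_4$, $u_3/S_3=(\tau_3-q)/(1-q)$ and $u_4/S_3=\tau_3/\tau_4-1$. With Eq.~\eqref{eq:v}, these give
\begin{equation}\label{eq:tau4}
\frac{\tau_3}{\tau_4}=1+\frac{(1-q)\,[\rho-4z^2\tau_3(1-\tau_3)]}{24(\tau_3-q)} .
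\end{equation}

\subsection{Existence of a solution}

By Eq.~\eqref{eq:taus}, condition \eqref{eq:c1} is $Q(\rho,q)=0$, where
\begin{equation}
Q(\rho,q)=\Bigl(28q+\frac{12\rho}{9+\rho}-7\Bigr)\bigl[189+25\rho-q\rho(25+\rho)\bigr]-5292(1-q).
\end{equation}
All decimals below are exact rational bounds. For $9\le\rho\le12$,
\begin{equation}
Q(\rho,\tfrac13)<9.2\cdot341-3528<0,\qquad Q(\rho,\tfrac12)\ge13\cdot261-2646>0 .
\end{equation}
Since $Q$ is quadratic in $q$, it has exactly one root $q(\rho)$ in $(\tfrac13,\tfrac12)$. This root is simple, hence continuous in $\rho$.

Define $z^2$ by Eq.~\eqref{eq:taus} with $q=q(\rho)$. From $q>\tfrac13$ we get $36z^2>\rho^2-14\rho+225>0$. From $q<\tfrac12$ we get $36(z^2-\rho)<(\rho-9)(\rho-25)\le0$. Thus $z>0$ and $\eta=\sqrt{\rho-z^2}>0$ define a continuous curve of admissible $\zeta$, on which $\tau_2=q(\rho)$ and Eq.~\eqref{eq:c1} holds. It remains to check that $G$ changes sign along this curve.

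At $\rho=9$, the polynomial $Q=(28q-1)(414-306q)-5292(1-q)$ changes sign between $q=0.419$ and $q=0.420$. Hence $\tau_3=\tfrac{29}{28}-q$ lies in $(0.615,0.617)$, $4\tau_3(1-\tau_3)>0.945$, and $z^2=17-4/q>7.45$. Equation~\eqref{eq:tau4} gives
\begin{equation}
\frac{\tau_3}{\tau_4}<1+\frac{0.581\cdot1.96}{24\cdot0.195}<1.25,\qquad
G>35\cdot\frac{0.615}{1.25}-7-4-14\cdot0.42>0 .
\end{equation}

At $\rho=12$, the polynomial $Q=(28q-\tfrac17)(489-444q)-5292(1-q)$ changes sign between $q=0.37$ and $q=0.38$. Hence $\tau_3=\tfrac{197}{196}-q$ lies in $(0.625,0.636)$, and $z^2=(777-192/q)/36<7.6$. Using $4\tau_3(1-\tau_3)\le1$, we obtain
\begin{equation}
\frac{\tau_3}{\tau_4}>1+\frac{0.62\cdot4.4}{24\cdot0.266}>1.4,\qquad
G<35\cdot\frac{0.636}{1.4}-7-\frac{32}7-14\cdot0.37<0 .
\end{equation}

By the intermediate value theorem, Eqs.~\eqref{eq:c1} and \eqref{eq:c2} both hold for some $\rho\in(9,12)$. At that point $\tau_1<4/7$ and $q<1/2$, so Eq.~\eqref{eq:A} gives
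\begin{equation}
a_1-a_0=\bar A_2-2\bar A_1=2z\,(2-2\tau_1-q)>0 .
\end{equation}
This completes the proof of Theorem~\ref{thm:five}.

\end{document}
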